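\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\title[A universal Julia set in closed form]{A universal Julia set in closed form, and non-computability for almost all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an entire function $f$, a polynomial with rational coefficients in $z$, $\cos\sqrt z$ and $\sqrt z\sin\sqrt z$, such that for every $c\in\CC$ the map $f+c$ has an almost isometric wandering copy of every upper-computable full compact set. In particular, the Julia set of $f+c$ is non-computable for every computable $c$ and for almost every $c$, and the bifurcation locus of the family is non-computable. With one more parameter in the formula, all full compact sets occur.
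\end{abstract}

\maketitle

\section{Introduction}

A closed set in the plane is called computable when some program draws it correctly at every magnification. Braverman and Yampolsky discovered that the Julia set of $z^2+c$ may fail to be computable, even for a computable value of $c$ \cite{BY,BYbook}. Binder, Rojas and Yampolsky \cite{BRY} showed that the failure can be witnessed by the impression of a single computable external ray. Coronel, Rojas and Yampolsky \cite{CRY} transferred it to the bifurcation locus of a family of cubic polynomials.

In all these examples the difficulty is hidden in a coefficient, which is an irrational rotation with a specially designed continued fraction. The phenomenon is also fragile. A rational map with a non-computable Julia set must have a Siegel disk or a Herman ring \cite{BYbook}, so in the quadratic family such maps lie on countably many curves. This leaves two questions about holomorphic dynamics in one variable.

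\medskip\noindent
{\bf Question 1.} {\sl Can a map given by a finite formula with rational coefficients have a non-computable Julia set, or non-computable impressions?}

\medskip\noindent
{\bf Question 2.} {\sl Can non-computability be typical in a family of maps?}

\medskip
We show that for entire functions both answers are positive. The reason is that one formula can produce every shape which an algorithm can carve out from the outside.

We write $J(g)$ for the Julia set of an entire function $g$. A non-empty compact set $K\subset\CC$ is \emph{full} if $\CC\setminus K$ is connected. It is \emph{upper-computable} if an algorithm lists rational disks whose union is $\CC\setminus K$. The Mandelbrot set has both properties, and so does the filled Julia set of any polynomial with computable coefficients.

\begin{defn}
An \emph{$\eta$-copy of $K$ for $g$} is a $(1+\eta)$-bi-Lipschitz homeomorphism $\psi:\CC\to\CC$, within $\eta$ of a translation and conformal on $\Int K$, such that
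$$\psi(\partial K)\subset J(g)\quad\text{and}\quad g^m\to\infty\text{ uniformly on }\psi(K).$$
\end{defn}

The components of $\psi(\Int K)$ are then bounded Fatou components of $g$. They are wandering, since their images are bounded Fatou components tending to $\infty$.

\begin{mainthm}
There is a polynomial $S$ with rational coefficients such that the entire function
$$f(z)=S\bigl(z,\cos\sqrt z,\sqrt z\sin\sqrt z\bigr)$$
has the following property. For every $c\in\CC$, every upper-computable full compact set $K$ and every $\eta>0$, there is an $\eta$-copy of $K$ for $f_c=f+c$. The copy is computable with an oracle for $c$.
\end{mainthm}

The function $f$ has order $1/2$. It is obtained by formula \eqref{formula} from the list of instructions of one counter machine. The next three theorems concern this function.

\begin{thm}\label{julia}
Suppose that the Halting set is not computable with an oracle for $c$. This holds for all computable $c$ and for Lebesgue almost all $c$. Then $J(f_c)$ is not computable, even with an oracle for $c$, in any open set which meets it.
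\end{thm}

\begin{thm}\label{impressions}
For every computable $c$, the map $f_c$ has
\begin{enumerate}
\item a Jordan Fatou component $V$ such that no compact subset of $J(f_c)$ meeting $\partial V$ is computable; in particular, no impression of $V$ is computable;
\item a bounded simply connected Fatou component with a computable boundary, and an internal ray of computable angle in it, whose impression and principal impression are both non-computable.
\end{enumerate}
\end{thm}

Like $z^2$, the function $f$ satisfies $f(0)=f'(0)=0$. Let $\cM_f$ be the closure of the set of $c$ for which the orbit $f_c^m(0)$ is bounded. Let $\cB_f$ be the bifurcation locus of this critical point, that is, the set where the functions $c\mapsto f_c^m(0)$ fail to be normal. For $z^2$ these are the Mandelbrot set and its boundary.

\begin{thm}\label{mandel}
The set $\cB_f$ is non-empty. Neither $\cB_f$ nor $\cM_f$ is computable in any open set which meets $\cB_f$.
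\end{thm}

One map has only countably many Fatou components, so some restriction on $K$ is unavoidable in the Main Theorem. One more parameter removes it.

\begin{thm}\label{allshapes}
There is a function $h$ of the same form as $f$ with the following property. For every full compact set $K$ there is a dense set of $t\in[0,1]$ such that, for all $c\in\CC$ and $\eta>0$, there is an $\eta$-copy of $K$ for
$$f(z)+\bigl(1-\cos(t\sqrt z)\bigr)h(z)+c.$$
\end{thm}

Wandering domains of prescribed shape were constructed by Boc Thaler \cite{BT}. Mart\'i-Pete, Rempe and Waterman \cite{MRW} realized every full compact set, and thereby obtained Lakes of Wada in complex dynamics. Their copies are exact. Their functions depend on $K$ and are limits of infinite sequences of Runge or Arakelyan approximations. Gl\"ucksam and Pardo-Sim\'on \cite{GP} realized bounded simply connected domains with analytic boundary by functions of any order in $(0,1)$. From \cite{BT,MRW} we take the scheme of acting tamely on shrinking neighborhoods of $K$ and wildly at finitely many points just outside. In our case the function is fixed in advance, and the approximations are found and carried out by its own orbits.

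The encoding of a counter machine by a piecewise linear map of the integers is due to Minsky \cite{Min} and Conway \cite{Con}. Koiran and Moore \cite{KM} interpolated such maps by trigonometric formulas. Letherman, Schleicher and Wood \cite{LSW} studied a holomorphic interpolation of the $3n+1$ map. For simulations which tolerate errors, and for a robustly non-computable attracting basin in $\RR^3$, see Gra\c{c}a and Zhong \cite{GZ1,GZ2}. Lemma~\ref{flows} uses the method of Anders\'en and Lempert \cite{AL}. A related approximation of univalent maps by compositions of quadratic polynomials is due to Comerford and Staniszewski \cite{CS}.

The idea of the proof is to let a point $z=(2\pi k)^2+u$ carry two kinds of data. The integer $k$ is the configuration of a machine. The offset $u$ is a complex register, to which the machine can apply any of six polynomials. The machine never reads $u$, so it acts on a whole region at once. Steps come in pairs, arranged so that the constant $c$ cancels.

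\section{Some notions from Computability Theory}

We refer to \cite{BYbook} for background. An \emph{oracle} for $c$ supplies rational approximations of $c$ with any requested accuracy. A map is \emph{computable} if an algorithm approximates its value, to any requested accuracy, from an oracle for the argument. A compact set is \emph{computable} if an algorithm approximates it in the Hausdorff metric, to any requested accuracy, by finite subsets of $\QQ(i)$. An open set is \emph{lower-computable} if it is the union of a computable sequence of rational disks. All these notions have versions with an additional oracle for $c$.

A closed set $X$ is \emph{computable in an open set $W$} if an algorithm, given a rational disk $B(x,s)$ with $B(x,2s)\subset W$, always halts, outputs $1$ when $B(x,s)$ meets $X$, and outputs $0$ when $B(x,2s)$ misses $X$. If $W$ is a rational disk, this implies that $W\setminus X$ is lower-computable.

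A condition is \emph{semi-decidable} if some algorithm halts exactly when it holds. We use the following standard facts.
\begin{itemize}
\item The inclusion of an upper-computable compact set in a lower-computable open set is semi-decidable, given a bound for the compact set.
\item A computable map sends computable compact sets to computable compact sets.
\item A non-constant computable holomorphic map sends lower-computable open sets to lower-computable open sets, uniformly in the map and the set. Its inverse branches are computable on compact sets (see \cite{Her}).
\end{itemize}

Let $H\subset\{1,2,\dots\}$ be the Halting set, and put
\begin{equation}\label{radius}
r=1-\sum_{e\in H}4^{-e}\in[2/3,1).
\end{equation}
This number is the limit of a computable decreasing sequence of rationals, so a closed disk of radius $r$ with a rational center is upper-computable. If the condition $s<r$ on $s\in\QQ$ is semi-decidable with some oracle, then $r$, and hence $H$, is computable with that oracle.

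\section{Carving a compact set with six polynomials}

The \emph{letters} are the elements of
$$\cA=\{\,u+1,\ 3u,\ -u/2,\ u+u^2,\ u+u^3,\ u-u^3\,\},$$
and a \emph{word} is a non-empty composition of letters.

\begin{lem}\label{flows}
Let $v$ be a real polynomial. Suppose that the time-one map of the equation $\dot u=v(u)$ is defined on a compact set $X\subset\CC$. Then this map is a uniform limit of words on $X$.
\end{lem}

\begin{proof}
The numbers $3^a(-1/2)^b$ with integers $a,b\ge0$ are dense in $\RR$. Hence every map $su$ with $s\in\RR$ is a locally uniform limit of words. Conjugating the letters by these maps, we see that the same holds for $u+s$, $u+su^2$ and $u+su^3$.

Call a real polynomial $v$ \emph{good} if for all $R,\eta>0$ and all sufficiently small real $s\ne0$ there is a word $g$ with
$$|g(u)-u-sv(u)|\le\eta|s|\quad\text{for }|u|\le R.$$
Thus $1,u,u^2,u^3$ are good. By composing words we see that the good polynomials form a real vector space.

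Let $v$ be good, with flow $\phi^v_s$, and suppose that $\phi^v_s$ is defined on a compact set $X$. Choose $R$ so that the corresponding trajectories stay in $B(0,R-1)$. For large $m$ take a word $g$ as above for the step $s/m$. On $B(0,R)$ it differs from $\phi^v_{s/m}$ by at most $\eta|s|/m+O(m^{-2})$. By the discrete Gronwall inequality, as for Euler's method, $g^m$ differs from $\phi^v_s$ on $X$ by $O(\eta+1/m)$. So $\phi^v_s$ is a uniform limit of words on $X$.

It remains to see that every real polynomial is good. If $v$ and $w$ are good, then on any fixed disk, for small $s$, the map
$$\phi^w_{-s}\circ\phi^v_{-s}\circ\phi^w_s\circ\phi^v_s=\id+s^2(vw'-wv')+O(s^3)$$
is a uniform limit of words. Exchanging $v$ and $w$ changes the sign of the second term. Therefore $vw'-wv'$ is good. For $v=u^2$ and $w=u^n$ this polynomial is $(n-2)u^{n+1}$, and induction from $n=3$ finishes the proof.
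\end{proof}

Write $U_\delta(X)$ for the open $\delta$-neighborhood of $X$, and $\HH$ for the upper half-plane.

\begin{defn}
A \emph{task} is a triple $T=(L,P,\delta)$, where $L\neq\emptyset$ and $P$ are finite subsets of $\QQ(i)$ and $\delta\in(0,1]$ is rational, such that
\begin{itemize}
\item $\overline{U_{4\delta}(L\cup P)}\subset\HH$;
\item the disks $\overline{B(p,4\delta)}$, $p\in P$, are pairwise disjoint and lie in the unbounded component of $\CC\setminus\overline{U_{4\delta}(L)}$.
\end{itemize}
\end{defn}

Being a task is semi-decidable, since the last condition is witnessed by rational polygonal paths.

\begin{lem}\label{word}
Given a task $(L,P,\delta)$ and rationals $\eps>0$, $\Lambda>1$, one can compute a word $g$ such that $|g-\id|<\eps$ on $\overline{U_{3\delta}(L)}$ and
$$|g(p)-p|<\eps,\qquad |g(p+\delta/\Lambda)-(p+\delta)|<\eps\qquad\text{for all }p\in P.$$
\end{lem}

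\begin{proof}
Let $X$ be the union of $\overline{U_{4\delta}(L)}$ and the bounded components of its complement. Define $v_0=0$ near $X$, and $v_0(u)=(u-p)\log\Lambda$ near $\overline{B(p,4\delta)}$. Extend $v_0$ to the mirror images of these sets by $v_0(\bar u)=\overline{v_0(u)}$. The compact sets involved are disjoint and full, so their union is full. By Runge's theorem, $v_0$ is a uniform limit of polynomials $v$ on this union. Replacing $v(u)$ by $(v(u)+\overline{v(\bar u)})/2$, we may take them real.

The time-one map of $v_0$ fixes $\overline{U_{3\delta}(L)}\cup P$ pointwise and sends $p+\delta/\Lambda$ to $p+\delta$. These trajectories stay at distance at least $\delta$ from the complement of the set of approximation. Hence the time-one map of $v$ satisfies the required inequalities when $v$ is close to $v_0$. By Lemma~\ref{flows}, so does some word. The inequalities are semi-decidable, so such a word is found by a search.
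\end{proof}

\begin{defn}
A sequence of tasks $(L_n,P_n,\delta_n)$ \emph{describes} $K$ if $\delta_n\to0$ and, with $W_n=U_{\delta_n}(L_n)$,
\begin{enumerate}
\item $\overline{U_{4\delta_{n+1}}(L_{n+1}\cup P_{n+1})}\subset W_n$ for all $n$;
\item $\bigcap_nW_n=K$;
\item $\dist(y,P_n)\to0$ for every $y\in\partial K$.
\end{enumerate}
\end{defn}

Every tail of such a sequence also describes $K$.

\begin{lem}\label{describe}
Every full compact set $K\subset\HH$ is described by a sequence of tasks. If $K$ is upper-computable, the sequence can be chosen computable.
\end{lem}

\begin{proof}
Choose sets $K(j)$ decreasing to $K$, where $K(j)$ is a finite union of closed dyadic squares of side $2^{-j}$. If $K$ is upper-computable, this is done effectively: inside a fixed large square, keep the squares not contained in any of the first $j$ listed disks. Let $L(j)$ be the set of centers of these squares, so that $K\subset U_{2^{-j}}(L(j))$.

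Each task will have the form $(L(j),P,2^{-j})$. For the first one take $j$ large and $P=\emptyset$. Given the $n$-th task, search for one with a larger $j$ which satisfies (1) and
$$\partial W_n\subset U_{2^{-n}}(P).$$
These conditions are semi-decidable. To see that they can be met, first choose a finite set $P\subset W_n\setminus K$ satisfying the displayed inclusion. Since $K$ is full, each $p\in P$ is joined to $\infty$ by a path avoiding $K$. Every sufficiently large $j$ then works.

Property (2) is clear. A point $y\in\partial K$ lies in all $W_n$, while each point outside $K$ lies outside $W_n$ for large $n$. Hence $\dist(y,\partial W_n)\to0$, which gives (3).
\end{proof}

\section{A counter machine and its entire function}

\subsection{The timetable}\label{timetable}
A \emph{schedule} is a computable sequence of tasks $T_n=(L_n,P_n,\delta_n)$, $n\ge1$. Let $e$ be the G\"odel number of an algorithm which produces it. Assign the seven primes $11,13,\dots,31$ to the elements $a\in\cA\cup\{\id\}$, writing $p(a)$ for the prime of $a$. We define the data of \emph{round $n$} in the order listed below. All of them are computable from $(e,n)$ by one algorithm.

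\medskip\noindent
(i) Let $\rho_n\ge n$ be the least integer with $U_{4\delta_m}(L_m\cup P_m)\subset B(0,\rho_n)$ for all $m\le n$. Put
$$\eps_n=10^{-3}\,2^{-n}\min_{m\le n}\delta_m .$$
Let $b_{n,0}$ be the least integer with $2^{b_{n,0}}\ge10^3n(\rho_n+2)^5/\eps_n$, and put
$$\kappa_n=p(\id)\,2^{b_{n,0}}3^e5^n .$$
The sequence $b_{n,0}$ is non-decreasing. These numbers are defined for all $n$ before any word is chosen.

\medskip\noindent
(ii) Let $g_n=a_{n,\ell}\circ\dots\circ a_{n,1}$, with $\ell=\ell_n$, be the word given by Lemma~\ref{word} for $T_n$, $\eps_n$ and $\Lambda_n=\kappa_{n+1}^5$. Put $a_{n,0}=\id$.

\medskip\noindent
(iii) Compute rationals $R_n\ge\rho_n+2$ and $\sigma_n\in(0,1)$ with the following property. If $|u_0|\le\rho_n+1$ and $|u_j-a_{n,j}(u_{j-1})|\le\sigma_n$ for $1\le j\le\ell$, then
$$|u_j|\le R_n\text{ for all }j,\qquad |u_\ell-g_n(u_0)|\le\eps_n .$$
We require the same with all $a_{n,j}$ and $g_n$ replaced by $\id$. Such numbers are obtained from bounds for the letters and their derivatives. Put $\tau_n=\min_{m\le n}\sigma_m/(4R_m^3)$.

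\medskip\noindent
(iv) Write
$$k_{n,j}=p(a_{n,j})\,2^{b_{n,j}}3^e5^n7^j\qquad(0\le j\le\ell_n),$$
so that $k_{n,0}=\kappa_n$. For $j\ge1$ define $b_{n,j}$ as the least integer with
\begin{equation}\label{pad}
2^{b_{n,j}}\ge\max\bigl(2\cdot10^3nR_n^5/\sigma_n,\ \kappa_{n+1},\ 7k/\tau_n\bigr),
\end{equation}
where $k$ is the largest $k_{n',j'}$ with $(n',j')$ lexicographically before $(n,j)$.

\subsection{The machine}
A \emph{counter machine} has finitely many states and finitely many registers holding non-negative integers. Each state has one instruction of one of three kinds: go to a given state; add $1$ to a given register and go to a given state; test a given register, subtract $1$ if it is positive, and go to one of two states according to the result of the test. Such machines compute all partial recursive functions \cite{Min}.

Our machine has registers named $b,e,n,j$, some work registers, and seven distinguished states $q(a)$, $a\in\cA\cup\{\id\}$. The \emph{post} $(n,j)$ of a schedule is the configuration with state $q(a_{n,j})$, with $b_{n,j},e,n,j$ in the named registers, and with empty work registers. From a post the machine proceeds as follows.
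\begin{enumerate}
\item It executes a ``go to'' instruction.
\item From $(e,n,j)$ it computes the data of this post and of the next one in the lexicographic order, without touching $b$.
\item It moves $b$ monotonically to its new value, updates $n$ and $j$, empties the work registers, and enters the next post.
\end{enumerate}
The distinguished states are used only at posts. Finally, we insert an extra ``go to'' after every instruction, so that an even number of steps separates any two posts. We fix one such machine; it serves all schedules.

The \emph{label} of $q(a)$ is $a$, and every other state has label $\id$. A step is \emph{silent} if it starts from a state with label $\id$.

Assign the primes $2,3,5,7$ to the registers $b,e,n,j$, the prime $p(a)$ to $q(a)$, and further distinct primes to the other states and registers. The \emph{code} of a configuration is the prime of its state, multiplied by the prime of each register raised to the content of that register. The code of the post $(n,j)$ is thus $k_{n,j}$. Two facts will be used.
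\begin{itemize}
\item Every code is at least $2^b$, where $b$ is the current content of that register.
\item No code occurs twice in the run of a schedule. Otherwise the run would be eventually periodic, whereas it passes through infinitely many posts.
\end{itemize}

\subsection{The function}
Let $N$ be the product of all the primes used. For a code $k$, the divisor $d=\gcd(k,N)$ determines the state and tells which registers are empty. It therefore determines the label $a_d$, and a rational number $\gamma_d$ such that the next code is $k^+=\gamma_dk$. If a divisor $d$ of $N$ does not contain exactly one state prime, put $\gamma_d=0$ and $a_d=0$. This applies to $d=N$.

For a prime $p\mid N$ and a divisor $d\mid N$ set
$$\Delta_p(w)=\Bigl(\frac{\sin(w/2)}{p\sin(w/2p)}\Bigr)^2=\frac1{p^2}\sum_{|j|<p}(p-|j|)\cos\frac{jw}p,\qquad \chi_p=3\Delta_p^2-2\Delta_p^3,$$
$$X_d=\prod_{p\mid d}\chi_p\prod_{p\mid N/d}(1-\chi_p).$$
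With $z=w^2$, put $E=(w-\sin w)^2$ and $Y=z-E=2w\sin w-\sin^2w$. For $t\in[0,1]$ define
\begin{equation}\label{formula}
F_t(z)=\sum_{d\mid N}X_d(w)\Bigl[\gamma_d^2E-Y-\cos(tw)\bigl(a_d(Y)-Y\bigr)\Bigr].
\end{equation}
The right side is even in $w$, so $F_t$ is entire. Moreover,
$$F_t=f+(1-\cos tw)h,\qquad\text{where }f=F_0\text{ and }h=\sum_dX_d\cdot\bigl(a_d(Y)-Y\bigr).$$

Both $f$ and $h$ are polynomials with rational coefficients in $z$, $\cos(w/N)$ and $w\sin(w/N)$. Conjugation by $z\mapsto N^2z$ brings them to the form stated in the Introduction. It only rescales $c$, $K$ and $t$, so it suffices to prove the theorems for \eqref{formula}.

Put $z_k=(2\pi k)^2$.

\begin{lem}\label{step}
We have $f(z)=O(z^2)$ at $0$. There is a constant $C\ge1$ with the following property. Let $k$ be a code with label $a$, and let $t\in[0,1]$, $1\le R\le k$ and $|u|\le R$. Then
$$F_t(z_k+u)=z_{k^+}-\bigl[u+\cos(2\pi tk)(a(u)-u)\bigr]+\omega,$$
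where $|\omega|\le CR^5/k^2$ if $a=\id$, and $|\omega|\le CR^5/k$ otherwise.
\end{lem}

\begin{proof}
On the real line $0\le\Delta_p\le1$. For an integer $k$, the value $\Delta_p(2\pi k)$ is $1$ if $p\mid k$ and $0$ otherwise. So $\Delta_p'(2\pi k)=0$. Since $1-\chi_p=(1-\Delta_p)^2(1+2\Delta_p)$, we obtain
$$X_d(2\pi k+\xi)=\begin{cases}1+O(\xi^4)&\text{if }d=\gcd(k,N),\\ O(\xi^4)&\text{otherwise,}\end{cases}\qquad|\xi|\le1 .$$
By periodicity this is uniform in $k$. For $k=0$ it gives $f(z)=O(z^2)$, because the term $d=N$ of $F_0$ vanishes.

Now let $z=z_k+u$. Then $w=2\pi k+\xi$ with $|\xi|\le R/k$, and
$$E=(2\pi k+\xi-\sin\xi)^2=z_k+O(R^3/k^2),\qquad Y=u+O(R^3/k^2).$$
In particular $Y=O(R)$, and $a_d(Y)=a_d(u)+O(R^5/k^2)$ for all $d$. Each bracket in \eqref{formula} is $O(k^2+R^3)$. Replacing each $X_d$ by $0$ or $1$ therefore changes the sum by $O(R^4k^{-4}(k^2+R^3))=O(R^5/k^2)$. In the remaining term $\gamma_d^2z_k=z_{k^+}$. Finally, $\cos(tw)=\cos(2\pi tk)+O(R/k)$. This contributes $O(R^4/k)$ to the error, and nothing if $a=\id$.
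\end{proof}

We follow an orbit of $F_t+c$ alongside a run of the machine. When the code is $k$ and the point is $z_k+u$, we call $u$ the \emph{offset}. Up to a small error, a silent step acts on the offset by $u\mapsto c-u$. This map is an isometric involution, which has the following consequence.

\begin{lem}\label{stretch}
Consider an even positive number of consecutive steps in the run of a schedule, all silent except possibly the first. Let $k$ and $a$ be the code and the label at the start. Let $u$ be the initial offset, and put
$$v=u+\cos(2\pi tk)(a(u)-u).$$
Suppose that $R\ge1$, $0<\eta\le1$, $|c|,|u|,|v|\le R$, and that all codes involved are at least $10^3CR^5/\eta$. Then the final offset is within $\eta$ of $v$. Each offset along the way is at most the current code in modulus.
\end{lem}

\begin{proof}
Without errors, the offsets would be $u,\ c-v,\ v,\ c-v,\dots,v$. Let $m$ be the least code involved; then $m\ge3R$. While the offsets are at most $3R$, Lemma~\ref{step} applies with $3R$ in place of $R$. The errors add up without amplification. Since the codes are distinct, their sum is at most
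$$C(3R)^5\Bigl(\frac1m+\sum_{l\ge m}\frac1{l^2}\Bigr)\le\frac{729\,CR^5}m\le\eta .$$
By induction all offsets are at most $2R+1\le3R$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{One round}
Fix a schedule and $t\in[0,1]$. Let $\Phi_n(c,u)$ be the offset at the post $(n+1,0)$ of the orbit of $F_t+c$ which has offset $u$ at the post $(n,0)$. This is an entire function of $(c,u)$.

Say that round $n$ is \emph{on} if $|\cos(2\pi tk_{n,j})-1|\le\tau_n$ for $1\le j\le\ell_n$. Say that it is \emph{off} if $|\cos(2\pi tk_{n,j})|\le\tau_n$ for these $j$. For $t=0$ all rounds are on.

The constant $C$ depends on the machine. The timetable uses $n$ in its place, so there is no circularity, and the estimates hold once $n\ge C$.

\begin{lem}\label{round}
Let $n\ge C$.
\begin{enumerate}
\item Let $|c|\le n$. Suppose that round $n$ is on and $u\in U_{2\delta_n}(L_n)$, or that it is off and $|u|\le\rho_n$. Then $|\Phi_n(c,u)-u|\le4\eps_n$, and throughout the round the offset is at most the current code in modulus.
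\item Suppose that round $n$ is on. Let $p\in P_n$, and let $c:B(p,\delta_n)\to\overline{B(0,n)}$ be holomorphic. Then there are $u,u'\in B(p,\delta_n)$ with $|u-u'|\le2\delta_n/\Lambda_n$ and
$$|\Phi_n(c(u),u)-p|\le3\eps_n,\qquad|\Phi_n(c(u'),u')-(p+\delta_n)|\le3\eps_n .$$
\end{enumerate}
\end{lem}

\begin{proof}
Cut the round at the post $(n,1)$, and again two steps after the post $(n,\ell_n)$. This writes $\Phi_n(c,\cdot)=\beta_c\circ G_c\circ\alpha_c$. Let $|c|\le n$. The first and last parts are silent, and $b\ge b_{n,0}$ during them. By Lemma~\ref{stretch} and (i),
\begin{equation}\label{ends}
|\alpha_c(u)-u|\le\eps_n,\qquad|\beta_c(u)-u|\le\eps_n\qquad\text{for }|u|\le\rho_n+2 .
\end{equation}

The middle part consists of $\ell_n$ pieces, each of which starts with a letter and is otherwise silent. Let $u_0$, with $|u_0|\le\rho_n+1$, be the offset at its start, and let $u_j$ be the offset after $j$ pieces. Suppose that the round is on. We claim that $|u_j-a_{n,j}(u_{j-1})|\le\sigma_n$ for all $j$.

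Assume this for the earlier indices. Then $|u_{j-1}|\le R_n$ by (iii). Every letter satisfies $|a(u)-u|\le2R_n^3$ for $|u|\le R_n$. So the point $v$ of Lemma~\ref{stretch} is within $2R_n^3\tau_n\le\sigma_n/2$ of $a_{n,j}(u_{j-1})$, and $|v|\le R_n$, again by (iii). By \eqref{pad}, that lemma applies with $R=R_n$ and $\eta=\sigma_n/2$. This proves the claim.

If the round is off, the same argument applies with $\id$ in place of $a_{n,j}$. Thus, for $|u|\le\rho_n+1$,
\begin{equation}\label{middle}
|G_c(u)-g_n(u)|\le\eps_n\ \text{ (on)},\qquad|G_c(u)-u|\le\eps_n\ \text{ (off)}.
\end{equation}
Statement (1) follows from \eqref{ends}, \eqref{middle} and the choice of $g_n$.

For (2), the map $A(u)=\alpha_{c(u)}(u)$ is holomorphic on $B(p,\delta_n)$ and is within $\eps_n\le\delta_n/1000$ of the identity. By Rouch\'e's theorem there are $u,u'\in B(p,\delta_n/2)$ with $A(u)=p$ and $A(u')=p+\delta_n/\Lambda_n$. On this smaller disk $|A'-1|\le1/2$, so $|u-u'|\le2\delta_n/\Lambda_n$. The two estimates now follow from \eqref{middle}, Lemma~\ref{word} and \eqref{ends}.
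\end{proof}

\subsection{The construction of the copy}
We allow the parameter to depend on the initial point, since this is needed for Theorem~\ref{mandel}.

\begin{prop}\label{copy}
Let $C\le n_1<n_2<\cdots$. Suppose that these rounds are on, that all other rounds after $n_1$ are off, and that the tasks $T_{n_i}$ describe $K$. Let $W_0$ be a disk containing $\overline{U_{4\delta_{n_1}}(L_{n_1})}$, and let $c:W_0\to\overline{B(0,n_1)}$ be holomorphic. Put
$$Z_m(x)=\bigl(F_t+c(x)\bigr)^m(z_{\kappa_{n_1}}+x).$$
Then there is a $(1+2^{-n_1})$-bi-Lipschitz homeomorphism $\varphi$ of $\CC$, within $2^{-n_1}$ of the identity and conformal on $\Int K$, such that $\varphi(K)\subset W_0$ and
\begin{enumerate}
\item $Z_m\to\infty$ uniformly on $\varphi(K)$;
\item the family $(Z_m)$ is not normal near any point of $\varphi(\partial K)$.
\end{enumerate}
If $t=0$, then $\varphi$ is computable from the function $c$.
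\end{prop}

\begin{proof}
In this proof, write $(L_i,P_i,\delta_i)$ for $T_{n_i}$, and put $W_i=U_{\delta_i}(L_i)$ and $\eta_i=8\eps_{n_i}$. Let $\Psi_i(c,\cdot)$ be the composition of the maps $\Phi_n(c,\cdot)$ for $n_i\le n<n_{i+1}$. Since $\eps_{n+1}\le\eps_n/2$, Lemma~\ref{round}(1) gives
\begin{equation}\label{psi}
|\Psi_i(c,u)-u|\le\eta_i\qquad\text{for }u\in U_{2\delta_i}(L_i),\ |c|\le n_1 .
\end{equation}
Let $H_i(x)$ be the offset of the orbit $Z_m(x)$ at the start of round $n_i$. Thus $H_1(x)=x$ and $H_{i+1}(x)=\Psi_i(c(x),H_i(x))$. These functions are holomorphic on $W_0$.

\smallskip\noindent\emph{The homeomorphism.}
We construct homeomorphisms $h_i$ of $\CC$ such that
\begin{equation}\label{agree}
h_i^{-1}(W_{i-1})\subset W_0\qquad\text{and}\qquad h_i=H_i\text{ on }h_i^{-1}(W_{i-1}).
\end{equation}
Start with $h_1=\id$. Given $h_i$, the function $c_i=c\circ h_i^{-1}$ is holomorphic on $W_{i-1}$. By \eqref{psi}, the function
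$$\omega_i(u)=\Psi_i(c_i(u),u)-u$$
is holomorphic and bounded by $\eta_i$ on $U_{2\delta_i}(L_i)$. Hence $|\omega_i'|\le2\eta_i/\delta_i$ on $U_{3\delta_i/2}(L_i)$.

Let $\theta_i$ be the piecewise linear function of $\dist(u,L_i)$ which equals $1$ up to the distance $5\delta_i/4$ and $0$ from the distance $3\delta_i/2$ on. The product $\theta_i\omega_i$, extended by zero, has Lipschitz constant at most $6\eta_i/\delta_i\le2^{-n_i}/10$. So
$$h_{i+1}=(\id+\theta_i\omega_i)\circ h_i$$
is a homeomorphism. If $h_{i+1}(x)\in W_i$, then $h_i(x)\in U_{5\delta_i/4}(L_i)\subset W_{i-1}$. Therefore $h_i(x)=H_i(x)$ and $\theta_i(h_i(x))=1$, which gives \eqref{agree} for $i+1$.

The maps $h_i$ are all $(1+2^{-n_1})$-bi-Lipschitz. They converge uniformly to a homeomorphism $h_\infty$ with the same bound, and $|h_\infty-h_i|\le2\eta_i$. Put $\varphi=h_\infty^{-1}$. When $t=0$ we have $n_i=n_1+i-1$, every step of the construction is effective, and the rate of convergence is known. So $\varphi$ is then computable from $c$.

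\smallskip\noindent\emph{Points of $K$.}
Let $x=\varphi(y)$ with $y\in K$. Then $|h_i(x)-y|\le2\eta_i<\delta_i$, so
$$h_i(x)\in U_{2\delta_i}(L_i)\subset W_{i-1}.$$
By \eqref{agree}, $x\in W_0$ and $H_i(x)=h_i(x)$ for all $i$. Thus $H_i\to h_\infty$ uniformly on $\varphi(K)$, and $\varphi$ is conformal on $\Int K$. Also, Lemma~\ref{round}(1) applies to every round of this orbit. It gives $|Z_m(x)|\ge z_k-k$, where $k$ is the code at time $m$. The codes tend to infinity, and (1) follows.

\smallskip\noindent\emph{Points of $\partial K$.}
Let $y\in\partial K$, and choose $p_i\in P_i$ tending to $y$. For large $i$, apply Lemma~\ref{round}(2) to round $n_i$ and the function $c_i$ on $B(p_i,\delta_i)\subset W_{i-1}$. Let $x_i,x_i'$ be the preimages under $h_i$ of the two resulting points. Both tend to $\varphi(y)$. Writing $\kappa=\kappa_{n_i+1}$, we have
$$|x_i-x_i'|\le4\delta_i\kappa^{-5}.$$
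At the time $m$ when round $n_i$ ends, $Z_m(x_i)$ and $Z_m(x_i')$ lie at a bounded distance from $z_\kappa$, and at least $\delta_i/2$ apart. Their spherical distance is therefore at least a constant times $\delta_i\kappa^{-4}$. So the spherical Lipschitz constants of the $Z_m$ are unbounded in every neighborhood of $\varphi(y)$. Marty's criterion gives (2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
After a translation by a Gaussian integer we may assume that $K\subset\HH$. By Lemma~\ref{describe}, some schedule describes $K$. Take $t=0$, so that all rounds are on. Choose $n_1\ge\max(C,|c|)$ with $2^{-n_1}\le\eta$, and apply Proposition~\ref{copy} to the constant function $c$. The required copy is $\psi=z_{\kappa_{n_1}}+\varphi$.
\end{proof}

By increasing $n_1$ we can place the copy arbitrarily far from the origin.

\subsection{Arbitrary compact sets}

\begin{proof}[Proof of Theorem~\ref{allshapes}]
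Being a task is semi-decidable, so there is a schedule which lists every task infinitely often. Translate $K$ into $\HH$, and let $I\subset[0,1]$ be a closed interval of positive length. By Lemma~\ref{describe} there are $n_1<n_2<\cdots$ such that the tasks $T_{n_i}$ describe $K$. We may take $n_1$ so large that $|I|\ge2/k_{n_1,1}$. We look for $t\in I$ which turns these rounds on and all other rounds after $n_1$ off.

Go through the codes $k=k_{n,j}$ with $n\ge n_1$ and $j\ge1$ in order. For $s\in\{0,1\}$, the inequality $|\cos(2\pi tk)-s|\le\tau_n$ holds on closed intervals of length $\tau_n/(\pi k)$ whose centers form a progression with step $1/k$. Every interval of length $2/k$ contains one of them. By \eqref{pad}, the next code $k'$ satisfies $k'\ge7k/\tau_n$, so $\tau_n/(\pi k)\ge2/k'$. We can therefore choose nested intervals in $I$, with the prescribed value of $s$ for each code. Let $t$ be their common point.

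Given $c$ and $\eta$, apply Proposition~\ref{copy} to a tail of $(n_i)$ which starts sufficiently late.
\end{proof}

\section{Non-computable Julia sets, impressions and bifurcation loci}

\subsection{Julia sets}

\begin{proof}[Proof of Theorem~\ref{julia}]
All algorithms in this proof have an oracle for $c$. Suppose that $J=J(f_c)$ is computable in a rational disk $W$ which meets it. Then $W\setminus J$ is lower-computable, and hence so is
$$O=\bigcup_{m\ge0}f_c^m(W\setminus J).$$
By Montel's theorem and the complete invariance of $J$, the set $O$ is the Fatou set with at most one point removed.

Let $\psi$ be a computable copy of $\overline{B(0,r)}$, where $r$ is given by \eqref{radius}. Place it so far away that $\psi(\overline{B(0,1)})$ avoids the removed point. For rational $s\in(0,1)$ we have
$$s<r\iff\psi\bigl(\overline{B(0,s)}\bigr)\subset O .$$
The condition on the right is semi-decidable. So $H$ is computable with an oracle for $c$, contrary to the assumption.

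By a theorem of Sacks \cite{Sac}, the binary sequences from which a given non-computable set can be computed form a null set. Hence the assumption holds for almost every $c$.
\end{proof}

\subsection{Impressions}

\begin{proof}[Proof of Theorem~\ref{impressions}]
(1) Let $\psi$ be a computable copy of $\overline{B(0,r)}$, and put $V=\psi(B(0,r))$. If a compact set $A\subset J(f_c)$ meets $\partial V$, then $\min_A|\psi^{-1}|=r$. For a computable $A$ this minimum would be a computable number.

(2) In \cite[\S3]{BRY} a simply connected domain $\Omega\ni\infty$ is constructed by digging a winding corridor with rectangular walls into the upper half of the square $[-1,1]^2$. Its boundary is computable. It has a ray of computable angle whose impression and principal impression are non-computable segments. The complement of $\Omega$ is the closure of a connected open set containing $-i/2$, and the polygonal approximations given there also compute $\overline\Omega$.

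Put $\mu(z)=1/(z+i/2)$. Then $K=\mu(\overline\Omega)$ is a computable full compact set with interior $\mu(\Omega)$. Let $\psi$ be a computable copy of $K$. The map $\psi\circ\mu$ is a homeomorphism of the sphere, computable together with its inverse, and it maps $\Omega$ conformally onto a Fatou component. It carries rays to the internal rays from $\psi(0)$, impressions to impressions, and principal impressions to principal impressions. It preserves computability and non-computability of compact sets. The angle of a ray changes only by a sign and by the computable constant $\arg\psi'(0)$.
\end{proof}

\subsection{The parameter plane}
We use the following form of Ahlfors' islands theorem (see \cite{Ber}). Let $D_1,D_2,D_3\subset\CC$ be disks with disjoint closures. If a family of holomorphic functions on a domain $W$ is not normal, then one of its members maps a subdomain of $W$ conformally onto one of the $D_i$.

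\begin{proof}[Proof of Theorem~\ref{mandel}]
Since $f(z)=O(z^2)$, for small $c$ the orbit $f_c^m(0)$ converges to a fixed point $\xi(c)$. If $\cB_f$ were empty, Vitali's theorem would extend $\xi$ to an entire function with $\xi(c)-f(\xi(c))=c$. Then $\xi$ would be injective, hence affine, and $f$ would be affine. This is impossible, because $f(z)=O(z^2)$ and $f\not\equiv0$.

We also have $\cB_f\subset\cM_f$. Indeed, near any parameter one can follow two repelling periodic points holomorphically. If the critical orbit avoids both throughout a neighborhood, then it is normal there by Montel's theorem.

Let $W$ be a rational disk meeting $\cB_f$. Take a schedule which describes $K=\overline{B(3i,r)}$, and let $W_0=B(0,\rho_1+10)$. Choose three values of $n$, larger than $C$ and $\sup_W|c|$, for which the disks $z_{\kappa_n}+W_0$ have disjoint closures. By Ahlfors' theorem, for one of these $n$ and some $m$ there is a univalent map $c:W_0\to W$ with
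$$f_{c(x)}^m(0)=z_{\kappa_n}+x .$$
It is computable on compact sets, being an inverse branch of a computable entire function.

Apply Proposition~\ref{copy} with $t=0$ and $n_1=n$, and put $\psi=c\circ\varphi$ on $\overline{B(3i,1)}$. The functions $Z_l(x)$ form the tail of the critical orbit of $f_{c(x)}$. Hence $\psi(\partial K)\subset\cB_f$, while the open set $\psi(\Int K)$ misses $\cM_f$. For $X=\cB_f$ or $X=\cM_f$, and rational $s\in(0,1)$, it follows that
$$s<r\iff\psi\bigl(\overline{B(3i,s)}\bigr)\subset W\setminus X .$$
Therefore $W\setminus X$ is not lower-computable.
\end{proof}

\subsection{Concluding remarks}
Our mechanism needs wandering domains, so it cannot operate for rational maps. It gives no information on the computability of the Mandelbrot set itself. Nor does it settle the problems on quadratic impressions at the end of \cite{BRY}: in Theorem~\ref{impressions}(2) the boundary of the component is computable, but the whole Julia set is not.

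We have not tried to make the machine small, and the degree of $S$ is very large. It would be interesting to know how simple a formula with a non-computable Julia set can be. We also control only a small part of the Fatou set of $f_c$, and we do not know what its other components look like.

\begin{thebibliography}{MRW}

\bibitem[AL]{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\CC^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem[Ber]{Ber} W.~Bergweiler, \emph{The role of the Ahlfors five islands theorem in complex dynamics}, Conform. Geom. Dyn. 4 (2000), 22--34.

\bibitem[BRY]{BRY} I.~Binder, C.~Rojas and M.~Yampolsky, \emph{Non-computable impressions of computable external rays of quadratic polynomials}, arXiv:1402.0440.

\bibitem[BT]{BT} L.~Boc Thaler, \emph{On the geometry of simply connected wandering domains}, Bull. Lond. Math. Soc. 53 (2021), 1663--1673.

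\bibitem[BY1]{BY} M.~Braverman and M.~Yampolsky, \emph{Non-computable Julia sets}, J. Amer. Math. Soc. 19 (2006), 551--578.

\bibitem[BY2]{BYbook} M.~Braverman and M.~Yampolsky, \emph{Computability of Julia sets}, Springer, 2009.

\bibitem[CS]{CS} M.~Comerford and C.~Staniszewski, \emph{On possible limit functions on a Fatou component in non-autonomous iteration}, arXiv:1807.00757.

\bibitem[Con]{Con} J.~H.~Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, Boulder, 49--52.

\bibitem[CRY]{CRY} D.~Coronel, C.~Rojas and M.~Yampolsky, \emph{Non computable Mandelbrot-like set for a one-parameter complex family}, arXiv:1703.04668.

\bibitem[GP]{GP} A.~Gl\"ucksam and L.~Pardo-Sim\'on, \emph{Simply connected wandering domains of small order entire functions}, arXiv:2511.23343.

\bibitem[GZ1]{GZ1} D.~S.~Gra\c{c}a and N.~Zhong, \emph{Analytic one-dimensional maps and two-dimensional ordinary differential equations can robustly simulate Turing machines}, Computability 12 (2023), no.~2.

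\bibitem[GZ2]{GZ2} D.~S.~Gra\c{c}a and N.~Zhong, \emph{Robust non-computability of dynamical systems and computability of robust dynamical systems}, Log. Methods Comput. Sci. 20 (2024), no.~2, paper 19.

\bibitem[Her]{Her} P.~Hertling, \emph{An effective Riemann mapping theorem}, Theoret. Comput. Sci. 219 (1999), 225--265.

\bibitem[KM]{KM} P.~Koiran and C.~Moore, \emph{Closed-form analytic maps in one and two dimensions can simulate universal Turing machines}, Theoret. Comput. Sci. 210 (1999), 217--223.

\bibitem[LSW]{LSW} S.~Letherman, D.~Schleicher and R.~Wood, \emph{The $3n+1$-problem and holomorphic dynamics}, Experiment. Math. 8 (1999), 241--251.

\bibitem[MRW]{MRW} D.~Mart\'i-Pete, L.~Rempe and J.~Waterman, \emph{Eremenko's conjecture, wandering Lakes of Wada, and maverick points}, arXiv:2108.10256.

\bibitem[Min]{Min} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

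\bibitem[Sac]{Sac} G.~E.~Sacks, \emph{Degrees of unsolvability}, Princeton University Press, 1963.

\end{thebibliography}

\end{document}
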